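\documentclass[prd,aps,twocolumn,amsmath,amssymb,nofootinbib]{revtex4}

\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\half{\frac{1}{2}}
\def\nn{\nonumber}
\def\vth{\vec{\theta}^{\,0}}
\def\M{{\cal M}}

\begin{document}

\title{An Exact Constraint on Time-Space Noncommutativity in the Twisted Standard Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the allowed range of the time-space noncommutativity $\vth$ in the gauge theory on the Groenewold-Moyal plane with twisted matter fields and commutative gauge fields. The $K^0-\bar K^0$ system was earlier used to bound the length scale of this model by $10^{-32}$\,m, or its energy scale by $10^{16}$\,GeV. We replace this bound by the equality $\vth=0$. We compute the tree amplitudes for $q\bar q\to gg$ and $e^-\bar\nu_e\to\gamma W^-$ to all orders in $\vth$. For every nonzero $\vth$ they violate the Ward identity, and the rates depend on the momenta of arbitrarily distant particles. The gluon amplitude also depends on the gauge. The kaon and muon signals proposed earlier are shown to be absent when CP is conserved.

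A Proca mass $m_\gamma$ for the photon removes the need for a Ward identity in the lepton sector. We show that the amplitude for $e^+e^-\to W^+W^-$ then acquires a term proportional to $\vth/m_\gamma^2$. Tree-level unitarity up to 1\,TeV and the observational limit on $m_\gamma$ bound the length scale by $2\times10^{-48}$\,m, which corresponds to an energy scale $\gtrsim10^{32}$\,GeV.
\end{abstract}
\maketitle

\section{Introduction}\label{intro}
The simplest noncommutative spacetime is the Groenewold-Moyal (GM) plane, whose coordinates obey
\beq
[\hat x^\mu,\hat x^\nu]=i\theta^{\mu\nu}
\eeq
with a real, constant and antisymmetric $\theta^{\mu\nu}$. We write $\vth=(\theta^{01},\theta^{02},\theta^{03})$ for its time-space part and $\Lambda_\theta=|\vth|^{-1/2}$ for the associated energy scale. A limit on $\Lambda_\theta$ has a meaning only within a definite field theory. Such theories have been built (i) with ordinary statistics and (ii) with twisted statistics.

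In the first class, fields are multiplied with the Moyal product, either directly \cite{Minwalla} or after a Seiberg-Witten expansion \cite{SeibergWitten,Calmet}. For $\vth\neq0$ the covariant Feynman rules are not unitary \cite{GomisMehen}. A Hamiltonian formulation cures this in scalar theories \cite{Bahns,LiaoSibold}. Ohl, R\"uckl and Zeiner showed, however, that it violates the Ward identities of star-product QED \cite{Ohl}.

In the second class, the Poincar\'e symmetry is twisted \cite{Chaichian} and the statistics is twisted along with it \cite{BMPV}. Balachandran, Pinzul, Qureshi and Vaidya constructed gauge theories of this kind for any gauge group by twisting the matter fields and keeping the gauge fields commutative \cite{BPQV1,BPQV2}. Their QED has the commutative $S$-operator, so the result of \cite{Ohl} does not apply to it. In the non-abelian case the $S$-operator depends on $\vth$. It violates Lorentz and CPT invariance \cite{BPQV2,AkoforCPT} and shows UV/IR mixing \cite{BPQ}, but it has been regarded as gauge invariant and unitary \cite{BPQV1,BPQV2}.

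Joseph confronted this model with CPT tests \cite{Joseph}. Using a phenomenological ansatz, he obtained $\Lambda_\theta\gtrsim10^{16}$\,GeV from neutral kaons and $\Lambda_\theta\gtrsim10^{3}$\,GeV from the $g-2$ of positive and negative muons. To our knowledge the first number has remained the strongest limit based on this $S$-operator. The cosmic microwave background gives about 10\,TeV \cite{AkoforCMB}.

Higher scales have since been quoted from searches for Pauli-forbidden transitions. For $\vth\neq0$ the VIP-2 Lead experiment excludes scales up to $2.6\times10^2$ Planck masses, about $3\times10^{21}$\,GeV \cite{VIP}. Nuclear transitions, analyzed with a parametrized transition probability, also exclude scales beyond the Planck mass \cite{ABBM,Guide}. For a different noncommutative algebra, limits of $10^{27}$ to $10^{31}$\,GeV have been inferred \cite{BJP}. Most recently, Bortolotti {\it et al.} argued that purely twisted statistics gives forbidden atomic transitions at unsuppressed rates \cite{Bortolotti}. These analyses rest on their own treatments of bound states. As we note in section \ref{s-operator}, the QED Hamiltonian of \cite{BPQV1,BPQV2,Joseph} has no forbidden atomic levels, so the atomic results do not settle the status of that model.

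In this paper we settle it. We show that each of three standard requirements, imposed at tree level, forces $\vth=0$. They are the decoupling of unphysical polarizations, gauge independence and cluster decomposition. We then examine the obvious way to avoid the first two in the lepton sector, which is to give the photon a mass. Perturbative unitarity up to 1\,TeV then requires $\Lambda_\theta\gtrsim10^{32}$\,GeV.

The reduction of the twist to a time shift, and the resulting twisted propagator, are due to \cite{BPQV2,BPQ}. We take from \cite{Ohl} the idea of testing a time-ordered noncommutative theory with a tree-level Ward identity. Fiore and Wess stressed the cluster property as a test of twisted fields and applied it to free fields \cite{FioreWess}. Unitarity bounds from longitudinal vector bosons are also familiar \cite{LQT,Nonconserved}. What is new here is the application of these tests to the twisted non-abelian theory, and the constraints that follow.

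The plan of the paper is as follows. Section \ref{s-operator} defines the model. Section \ref{kaon-muon} re-examines the kaon and muon signals. In section \ref{annihilation} we derive the constraint $\vth=0$, and in section \ref{photon-mass} the bound for a massive photon. Section \ref{conclusions} contains our conclusions.

\section{The twisted $S$-operator at fixed total momentum}\label{s-operator}
A twisted matter field is obtained from the commutative one by the dressing
\beq
\psi^{(\theta)}=\psi\,e^{\half\overleftarrow\partial\wedge P},\qquad
\overleftarrow\partial\wedge P=\overleftarrow\partial_\mu\theta^{\mu\nu}P_\nu .
\eeq
Here $P_\nu$ is the total four-momentum of the free matter and gauge fields. The model is defined by \cite{BPQV1,BPQV2,Joseph}
\beq
\label{eq:model}
S_{(\theta)}={\bf T}\exp\Big[-i\int d^4x\,\Big({\cal H}^{M}e^{\half\overleftarrow\partial\wedge P}+{\cal H}^{G}\Big)\Big].
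\eeq
The density ${\cal H}^G$ contains the pure gauge interactions of the commutative theory, and ${\cal H}^M$ contains all its interactions that involve a matter field. The quadratic terms, including masses, form the free Hamiltonian $H_0$. The derivatives in Eq. (\ref{eq:model}) do not act on the step functions in ${\bf T}$. Twisted momentum eigenstates differ from ordinary ones by phases, which we drop because they affect none of our statements.

Let $V_M(t)$ and $V_G(t)$ be the spatial integrals of ${\cal H}^M$ and ${\cal H}^G$. On an eigenstate of $P_\nu$, the dressing translates the argument of ${\cal H}^M$ by $\half\theta^{\mu\nu}P_\nu$. The spatial part of this translation disappears in the integral. The time part is
\beq
\label{eq:tau}
\tau=\half\theta^{0i}P_i\equiv\half\vth\cdot\vec P .
\eeq
Both $V_M$ and $V_G$ conserve $\vec P$. On states of total momentum $\vec P$ we therefore have \cite{BPQV2}
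\beq
\label{eq:Stau}
S_{(\theta)}={\bf T}\exp\Big[-i\int dt\,\big(V_M(t+\tau)+V_G(t)\big)\Big],
\eeq
where the ordering refers to $t$. This is the Dyson series of the Hamiltonian
\beq
\label{eq:Htau}
H(\tau)=H_0+e^{iH_0\tau}V_M(0)e^{-iH_0\tau}+V_G(0).
\eeq

If a term of the series contains only $V_M$, a common shift of its integration variables removes $\tau$. Noncommutativity thus enters only through terms that contain both $V_M$ and $V_G$. In QED we have $V_G=0$ and $H(\tau)=e^{iH_0\tau}H(0)e^{-iH_0\tau}$. The spectrum is then that of ordinary QED, with no additional atomic levels.

\section{The neutral kaon system and the $g-2$ of $\mu^+$ and $\mu^-$}\label{kaon-muon}
In \cite{Joseph} the mass and width of $K_L$ were multiplied by $\exp(im_{K^0}\tau)$, a factor attributed to the quark-gluon vertices. This gives mass and width differences linear in $\tau$, which were related to the $K^0-\bar K^0$ mass difference. No CP-violating coupling enters this mechanism. We may therefore test it with such couplings switched off, so that $H_0$, $V_M$ and $V_G$ are separately invariant under rotations, CP and T. We assume a regularization that respects these symmetries.

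Fix $\vec P$ and regard $\tau$ as a real parameter. Let $|1\rangle$ and $|2\rangle$ be the $K^0$ and $\bar K^0$ eigenstates of the strong and electromagnetic part of $H(\tau)$. The effective Hamiltonian $H^{\rm eff}$ of the kaon system is read off from
\beq
A_{ab}(t;\tau)=\langle a|e^{-iH(\tau)t}|b\rangle\simeq\big(e^{-iH^{\rm eff}t}\big)_{ab}.
\eeq

Let $R$ be a rotation by $\pi$ about an axis perpendicular to $\vec P$. The product of $R$ and CP preserves $\vec P$, commutes with $H(\tau)$, and exchanges $|1\rangle$ and $|2\rangle$ up to phases. Hence $A_{11}=A_{22}$ and
\beq
\label{eq:delta}
H^{\rm eff}_{11}=H^{\rm eff}_{22}.
\eeq
The $K^0-\bar K^0$ mass difference and the CPT parameter $\delta\propto H^{\rm eff}_{22}-H^{\rm eff}_{11}$ vanish to all orders in $\vth$.

The product $\Theta$ of $R$ and T also preserves $\vec P$. It is antiunitary, so Eq. (\ref{eq:Htau}) gives $\Theta H(\tau)\Theta^{-1}=H(-\tau)$. Taking $\Theta|a\rangle$ as the kaon states at $-\tau$, we find
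\beq
A_{ab}(t;-\tau)=\langle\Theta a|\Theta e^{iH(\tau)t}b\rangle=A_{ba}(t;\tau).
\eeq
A matrix and its transpose have the same eigenvalues. The masses and widths of $K_L$ and $K_S$ are therefore even in $\tau$, and the linear terms assumed in \cite{Joseph} do not occur.

For the muon, the proposed effect comes from hadronic loops in QED and QCD. In these theories charge conjugation commutes with $S_{(\theta)}$ \cite{AkoforCPT}. It turns a $\mu^-$ in a field $\vec B$ into a $\mu^+$ with the same momentum and spin in the field $-\vec B$. Thus $g_{\mu^+}=g_{\mu^-}$ at equal momenta.

The CPT violation of $S_{(\theta)}$ relates $\tau$ to $-\tau$, and these observables do not detect it. We now turn to amplitudes that can be computed directly from Eq. (\ref{eq:Stau}).

\section{Noncommutativity bound from annihilation into gauge bosons}\label{annihilation}
\subsection{The Amplitudes on the Commutative Spacetime}
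Consider a fermion and an antifermion with total momentum $P=(E,\vec P)$ and $s=P^2$. They annihilate into two vector bosons with momenta $k_1$, $k_2$ and real polarization vectors $\epsilon_1$, $\epsilon_2$. Our metric is $(+,-,-,-)$. To first order in the coupling, the interaction Hamiltonian density is minus the interaction Lagrangian density of the free fields:
\bea
{\cal H}^M&=&-g\,\bar\psi\gamma^\mu T^a\psi\,A^a_\mu,\nn\\
{\cal H}^G&=&gf^{abc}\,\partial_\mu A^a_\nu\,A^{b\mu}A^{c\nu}.
\eea

At order $g^2$ the amplitude receives three kinds of contributions:
\begin{enumerate}
\item[(i)] fermion exchange between two matter vertices;
\item[(ii)] exchange of a vector boson of mass $m$ between a matter vertex and a cubic gauge vertex;
\item[(iii)] four-field terms of order $g^2$, such as the Coulomb interaction, which enter the Hamiltonian when constrained fields are eliminated.
\end{enumerate}
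If the exchanged field enters the cubic vertex with momentum $\ell$, that vertex is $gf^{abc}\Gamma^\rho(\ell)$, with
\bea
\label{eq:Gamma}
\Gamma^\rho(\ell)&=&(\epsilon_1\cdot\epsilon_2)(k_2-k_1)^\rho+\epsilon_1^\rho\;\epsilon_2\cdot(\ell+k_1)\nn\\
&&-\,\epsilon_2^\rho\;\epsilon_1\cdot(\ell+k_2).
\eea
In the Feynman gauge, the contribution of (ii) to $i\M$ is
\beq
\label{eq:schannel}
\kappa\,\frac{j\cdot\Gamma(P)}{s-m^2},
\eeq
where $j^\mu=\bar v\gamma^\mu u$ and $\kappa$ collects the couplings and group factors. We need three cases:
\begin{enumerate}
\item[(a)] $q\bar q\to gg$, with $m=0$ and $\kappa=g^2f^{abc}T^c$. We choose the colors so that $\kappa\neq0$.
\item[(b)] $e^-\bar\nu_e\to\gamma W^-$, with $m=M_W$, $|\kappa|=eg/\sqrt2$ and a left-handed current $j$.
\item[(c)] $e^+e^-\to W^+W^-$ through a photon, with $|\kappa|=e^2$.
\end{enumerate}
We neglect lepton masses. Scalar exchange is then absent, and $P\cdot j=0$ in all three cases.

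In (a) and (b), boson 1 is massless and boson 2 has mass $m$, so that $2k_1\cdot k_2=s-m^2$. The complete commutative amplitude $\M(0)$ obeys the Ward identity \cite{Peskin}
\beq
\label{eq:ward0}
\M(0)\big|_{\epsilon_1=k_1}=0\qquad\textrm{if}\quad\epsilon_2\cdot k_2=0 .
\eeq
For physical polarizations it is also independent of the gauge.

\subsection{The Amplitudes on the Noncommutative Spacetime}
Contribution (i) contains only $V_M$, and (iii) is of first order in the Dyson series. Neither depends on $\tau$, so we need to recompute only (ii).

Let the fields of the matter vertex stand at $x$ and those of the gauge vertex at $y$, and put $u=y^0-x^0$. In Eq. (\ref{eq:Stau}) the matter vertex is ordered according to the time $x^0-\tau$. The gauge vertex is therefore on the left for $u>-\tau$ and on the right for $u<-\tau$. The free two-point function is
\beq
\langle0|A_\mu(y)A_\nu(x)|0\rangle=\int\!\frac{d^3\ell}{(2\pi)^32\ell^0}\,\Pi_{\mu\nu}(\ell)\,e^{-i\ell\cdot(y-x)},
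\eeq
where $\ell$ is on shell and $\Pi_{\mu\nu}$ is symmetric and even in $\ell$. In the Feynman gauge $\Pi_{\mu\nu}=-g_{\mu\nu}$.

The external particles supply the factor $e^{iP\cdot(y-x)}$. After the spatial integration, the exchanged field depends on $y$ as $e^{-i\ell_+\cdot y}$ in the first ordering and as $e^{-i\ell_-\cdot y}$ in the second. Here
\bea
\ell_\pm&=&(\pm\omega,\vec P)=P-d_\pm n,\qquad n=(1,\vec0),\nn\\
\omega&=&\sqrt{\vec P^2+m^2},\qquad d_\pm=E\mp\omega .
\eea
For $\vec P\neq0$ we have $0<d_+<d_-$. Define
\beq
N(\ell)=-j^\mu\,\Pi_{\mu\nu}(\ell)\,\Gamma^\nu(\ell).
\eeq
With the usual adiabatic damping, the contribution of (ii) to $i\M$ is
\bea
\label{eq:topt}
&&\frac{-i\kappa}{2\omega}\Big[N(\ell_+)\!\int_{-\tau}^{\infty}\!\!du\,e^{id_+u}+N(\ell_-)\!\int_{-\infty}^{-\tau}\!\!du\,e^{id_-u}\Big]\nn\\
&&=\frac{\kappa}{2\omega}\Big[\frac{e^{-id_+\tau}}{d_+}N(\ell_+)-\frac{e^{-id_-\tau}}{d_-}N(\ell_-)\Big].
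\eea
In the Feynman gauge $N$ is linear in $\ell$. Since $d_+d_-=s-m^2$, Eq. (\ref{eq:topt}) then reduces to Eq. (\ref{eq:schannel}) at $\tau=0$, as it should.

In every case below $N$ has the form
\beq
N(P-d\,n)=N_0+N_1d+N_2d^2 .
\eeq
Subtracting the value of Eq. (\ref{eq:topt}) at $\tau=0$, we obtain
\bea
\label{eq:master}
i\M(\tau)&=&i\M(0)+\kappa\Big[\frac{F-1}{s-m^2}\,N_0+iG\,N_1\nn\\
&&\qquad\qquad+(1-F+2iEG)\,N_2\Big],
\eea
where
\bea
G&=&e^{-iE\tau}\,\frac{\sin\omega\tau}{\omega},\\
\label{eq:F}
F&=&\frac{d_-e^{-id_+\tau}-d_+e^{-id_-\tau}}{2\omega}\nn\\
&=&e^{-iE\tau}\cos\omega\tau+iEG .
\eea
Eq. (\ref{eq:master}) holds to all orders in $\vth$. Up to the phase $e^{-iE\tau}$, the function $F$ is the numerator of the twisted propagator of \cite{BPQV2,BPQ}. Its modulus is given by
\beq
\label{eq:modF}
|F|^2=1+(s-m^2)\,\frac{\sin^2\omega\tau}{\omega^2}.
\eeq

For the rest of this section, suppose that $\vth\neq0$. Take $\vec P$ along $\vth$ and call this direction the $z$-axis. At fixed $s$, every sufficiently small nonzero $|\vec P|$ gives
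\beq
\label{eq:window}
0<|\tau|\,d_-<2\pi .
\eeq
Since $d_->2\omega$, this implies $0<\omega|\tau|<\pi$, and so $|F|>1$. We put all momenta in the $xz$-plane, with $\vec k_1$ not along $z$. The four-vector $\hat y=(0,0,1,0)$ is then a physical polarization for either boson. It is orthogonal to $k_1$, $k_2$ and $n$.

By a {\it head-on} collision we shall mean one in which both incident momenta lie on the $z$-axis and the spins add up to $J_z=\pm1$. Rotational invariance about that axis gives
\beq
\label{eq:headon}
j^0=0,\qquad\vec j\propto(1,\pm i,0),
\eeq
with a nonzero coefficient. In case (b) we take the sign that couples to the $W$.

\subsection{The Ward Identity}
We work in the Feynman gauge, as in \cite{BPQV2,BPQ}, and consider a head-on collision of type (a) or (b). For $\epsilon_1=k_1$ and $\epsilon_2=\hat y$, only the last term of Eq. (\ref{eq:Gamma}) survives:
\beq
\Gamma^\rho(P-d\,n)=-\hat y^\rho\,\big(s-m^2-d\,k_1^0\big).
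\eeq
Thus $N_0=-(s-m^2)\,j\cdot\hat y$, $N_1=k_1^0\,j\cdot\hat y$ and $N_2=0$. Terms in $\Pi_{\mu\nu}$ proportional to $\ell_\mu\ell_\nu$ would not change these values. Eqs. (\ref{eq:ward0}) and (\ref{eq:master}) give
\beq
\label{eq:ward}
i\M(\tau)\big|_{\epsilon_1=k_1}=\kappa\,(j\cdot\hat y)\,X,
\eeq
with $X=1-F+ik_1^0G$. Using $E-k_1^0=k_2^0$, we have
\beq
\label{eq:X}
e^{iE\tau}X=e^{iE\tau}-\cos\omega\tau-ik_2^0\,\frac{\sin\omega\tau}{\omega}.
\eeq
For small $\tau$, $X=ik_1^0\tau+O(\tau^2)$. For any $\tau$, the real part of Eq. (\ref{eq:X}) gives
\beq
\label{eq:Xbound}
|X|\geq|\cos E\tau-\cos\omega\tau|=2\Big|\sin\frac{d_+\tau}{2}\,\sin\frac{d_-\tau}{2}\Big| .
\eeq
The right side is positive by Eq. (\ref{eq:window}), and $j\cdot\hat y\neq0$ by Eq. (\ref{eq:headon}). The Ward identity therefore fails at every scattering angle. Case (b) involves a real photon, so the failure cannot be hidden by confinement.

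In a covariant gauge the polarizations $\hat y$ and $\hat y+\lambda k_1$ describe the same physical state, with the same norm, for every $\lambda$ \cite{KugoOjima}. By Eq. (\ref{eq:ward}), the amplitude for producing this state depends on $\lambda$ and is unbounded as $\lambda\to\infty$. Hence $S_{(\theta)}$ does not define an operator on the physical Hilbert space. Hermiticity of the interaction ensures only that $S_{(\theta)}$ preserves the indefinite inner product of the larger space.

Loop corrections are of higher order in $g$ and cannot cancel Eq. (\ref{eq:ward}). Nor can a local vertex $\bar\psi\psi AA$ with finitely many derivatives, even if its coefficients depend on $\tau$. At fixed $\vec P$ and fixed center-of-mass angle, such a vertex contributes an algebraic function of $E$, whereas $X$ contains $e^{-iE\tau}$ times a nonzero algebraic function.

The conclusion also holds for the simplified Feynman rules of \cite{BPQ}, in which only the propagator is modified. With these rules $X$ is replaced by $1-F$ or $1-e^{iE\tau}F$, depending on whether the phase is kept. Neither vanishes, since $|F|>1$.

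\subsection{Dependence on the Gauge}
One might try to retain only the amplitudes for transverse gluons. These, however, depend on the gauge in which the twist is applied.

In case (a), take $\epsilon_1=\epsilon_2=\hat y$, so that $\Gamma=k_1-k_2$. In the Feynman gauge $N=j\cdot\Gamma$. In the Coulomb gauge only transverse gluons propagate, and $N=-\vec j_\perp\cdot\vec\Gamma_\perp$, where $\perp$ refers to $\vec P$. From $P\cdot j=P\cdot\Gamma=0$, the components of $j$ and $\Gamma$ along $\vec P$ are $Ej^0/\omega$ and $E\Gamma^0/\omega$. The two values of $N$ thus differ by $-s\,j^0\Gamma^0/\omega^2$. Since $\M(0)$ is the same in both gauges, Eq. (\ref{eq:master}) gives
\beq
\label{eq:gaugedep}
i\M_{\rm Feyn}-i\M_{\rm Coul}=\kappa\,(1-F)\,\frac{j^0\,(k_1^0-k_2^0)}{\omega^2}.
\eeq

For incident momenta $p$, $p'$ and quark mass $m_q$,
\beq
\sum_{\rm spins}|j^0|^2=4\,\big(p^0p'^0+\vec p\cdot\vec p\,'-m_q^2\big).
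\eeq
In a frame where $\vec P\neq0$, this is positive whenever the center-of-mass beam axis is not parallel to $\vec P$. For example, $\vec p=\half\vec P+\vec q$ and $\vec p\,'=\half\vec P-\vec q$ with $\vec q\perp\vec P$ give the value $2\vec P^2$. As $F\neq1$, the two gauges then disagree whenever $k_1^0\neq k_2^0$.

\subsection{Dependence on Distant Particles}
One might finally choose a gauge with only physical modes, such as the Coulomb gauge, and declare that it defines the model. This does not satisfy the cluster decomposition principle \cite{Weinberg}.

Take a head-on collision of type (a) or (b) with $\epsilon_1=\epsilon_2=\hat y$. By Eq. (\ref{eq:headon}), only the helicity $\pm1$ modes of the exchanged field contribute. Their two-point function is the same in the covariant, Coulomb and temporal gauges. In all of them $N=j\cdot(k_1-k_2)=2j\cdot k_1\neq0$, and
\beq
\label{eq:cluster}
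i\M(\tau)=i\M(0)+\frac{2\kappa\;j\cdot k_1}{s-m^2}\,(F-1).
\eeq

Now add a spectator of momentum $\vec K$ which takes no part in the reaction. The operator $P_\nu$ in Eq. (\ref{eq:model}) includes its momentum. The derivation of Eq. (\ref{eq:cluster}) is unchanged, with the same $E$ and $\omega$, except that
\beq
\tau=\half\vth\cdot(\vec P+\vec K).
\eeq
This takes every real value as $\vec K$ varies.

By Eq. (\ref{eq:F}), $\M(\tau)$ is a sum of at least two exponentials in $\tau$, with distinct frequencies and nonzero coefficients. The cross term between the highest and the lowest frequency cannot cancel in $|\M(\tau)|^2$. Hence $|\M(\tau)|^2$ is not constant.

For a spectator with wave function $\phi(\vec K)$, the rate is proportional to
\beq
\int d^3K\,|\phi(\vec K)|^2\,|\M(\tau)|^2 .
\eeq
Moving the spectator away multiplies $\phi$ by a phase and leaves this integral unchanged. The annihilation rate thus depends on the momentum of a particle at any distance.

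The effect need not be small. A spectator with the orbital momentum of the Earth, $3\times10^{47}$\,GeV, directed along $\vth$, gives $E|\tau|\gtrsim1$ at $E=200$\,GeV for all $\Lambda_\theta\lesssim5\times10^{24}$\,GeV. We do not quote this as a bound, since the total momentum of all other matter is unknown.

\subsection{The Resulting Constraint}
We have shown that any nonzero $\vth$ violates the Ward identity, gauge independence and cluster decomposition. If $\vth=0$, Eq. (\ref{eq:Stau}) is the commutative $S$-operator, which has all three properties. In twisted QCD and in the twisted Standard Model, each of the three is therefore equivalent to
\beq
\label{eq:result}
\vth=0 .
\eeq
No finite value of $\Lambda_\theta$ is allowed.

The proof uses only the relative time shift between the vertices of one fermion multiplet and the cubic gauge vertex. Suppose that the multiplets and the pure gauge vertices are given separate twist parameters. The proof then shows that every quark and every lepton doublet must have the same $\vth$ as the pure gauge vertices. A twist common to all vertices drops out of the $S$-operator.

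Eq. (\ref{eq:result}) reads $n_\mu\theta^{\mu\nu}=0$, where $n$ specifies the frame in which Eq. (\ref{eq:model}) is time ordered. If $\theta^{\mu\nu}$ is a tensor and the prescription is to hold in every inertial frame, this applies to all timelike $n$, and $\theta^{\mu\nu}=0$. Otherwise the components $\theta^{ij}$ remain free, but they do not appear in the $S$-operator.

\section{Noncommutativity bound from the photon mass}\label{photon-mass}
It has been suggested that leptons may feel noncommutativity even if hadrons do not \cite{Guide,VIP}. Suppose that the quarks are untwisted, so that case (a) is absent. The Ward identity in case (b) can then be avoided by giving the photon a small mass $m_\gamma$, for instance through a Stueckelberg term for hypercharge \cite{Ruegg}.

We treat the photon, $W$ and $Z$ as Proca fields. Their state space has a positive metric, and no polarization needs to decouple. We also set the spectator problem aside and take $\vec P$ to be the momentum of the reacting particles alone, as in \cite{Joseph}. A nonzero $\vth$ is now possible in principle, and we ask how large it can be.

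Consider case (c). The exchanged photon has $m=m_\gamma$ and $\Pi_{\mu\nu}=-g_{\mu\nu}+\ell_\mu\ell_\nu/m_\gamma^2$, so that
\beq
N(\ell)=j\cdot\Gamma(\ell)-\frac{(j\cdot\ell)\,\big(\ell\cdot\Gamma(\ell)\big)}{m_\gamma^2}.
\eeq
The terms quadratic in $\ell$ cancel in $\ell\cdot\Gamma(\ell)$. What remains is $\ell\cdot J$, where
\beq
J=(\epsilon_1\cdot\epsilon_2)(k_2-k_1)+\epsilon_1(\epsilon_2\cdot k_1)-\epsilon_2(\epsilon_1\cdot k_2).
\eeq
The relations $k_1^2=k_2^2$ and $\epsilon_i\cdot k_i=0$ give $P\cdot J=0$. For $\ell=P-d\,n$ we then have $j\cdot\ell=-d\,j^0$ and $\ell\cdot J=-d\,J^0$, and so
\beq
N_2=-\frac{j^0J^0}{m_\gamma^2}.
\eeq
At $\tau=0$ this singular term is cancelled by a contact interaction of type (iii). The twist spoils the cancellation. By Eq. (\ref{eq:master}), the amplitude contains
\bea
\label{eq:singular}
i\M_{\rm sing}&=&-\kappa\,(1-F+2iEG)\,\frac{j^0J^0}{m_\gamma^2}\nn\\
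&=&-2i\kappa E\tau\,\frac{j^0J^0}{m_\gamma^2}\,\big[1+O(E\tau)\big].
\eea
All other terms, including neutrino and $Z$ exchange, are finite as $m_\gamma\to0$.

To impose unitarity we need the norms of $j^0=n\cdot j$ and $J^0=n\cdot J$ as functions on two-body phase space. We evaluate them in the center-of-mass frame. There $j$ and $J$ are purely spatial, and the spatial part of $n$ has squared length $\vec P^2/s$.

Let $\beta=(1-4M_W^2/s)^{1/2}$, and let $k=\beta\sqrt s/2$ be the momentum of each $W$. In the center-of-mass frame the nine polarization states give the following values.
\begin{itemize}
\item For two equal transverse polarizations (two states) and for two longitudinal ones (one state), $\vec J=2\vec k_1$.
\item For one longitudinal and one transverse polarization $\vec\epsilon_T$ (four states), $\vec J=\pm(k\sqrt s/M_W)\,\vec\epsilon_T$.
\item For two orthogonal transverse polarizations (two states), $\vec J=0$.
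\end{itemize}
Summing over polarizations, and over the spins of the massless leptons, we get
\beq
\sum|\vec J|^2=s\beta^2\Big(3+\frac{s}{M_W^2}\Big),\qquad\sum|\vec j|^2=4s .
\eeq
Contracting with $n$ and averaging over directions multiplies each sum by $\vec P^2/3s$. The phase-space measures are $d\Phi_W=\beta\,d\Omega/32\pi^2$ and $d\Phi_e=d\Omega/32\pi^2$. Hence
\bea
\int d\Phi_e\sum|j^0|^2&=&\frac{\vec P^2}{6\pi},\\
\int d\Phi_W\sum|J^0|^2&=&\frac{\beta^3\vec P^2}{8\pi}\Big(1+\frac{s}{3M_W^2}\Big).
\eea

At fixed total four-momentum, $i\M$ is the kernel of $S-1$ with respect to these measures. Take the normalized $e^+e^-$ state with wave function proportional to $j^{0*}$, and the normalized $W^+W^-$ state with wave function proportional to $J^0$. Eq. (\ref{eq:singular}) contributes to the $S$-matrix element between them a term of modulus
\beq
\label{eq:a}
a=\frac{2\alpha E|\tau|\,\vec P^2}{m_\gamma^2}\,r(s),
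\eeq
where $\alpha=e^2/4\pi$ and
\beq
r(s)=\Big[\frac{\beta^3}{3}\Big(1+\frac{s}{3M_W^2}\Big)\Big]^{1/2}.
\eeq

The modulus of the full matrix element cannot exceed one. For $E|\tau|\ll1$ its regular part is an ordinary weak partial wave, of order $\alpha/\sin^2\theta_W$. Tree-level unitarity therefore requires $a\lesssim1$.

As the direction of $\vec P$ varies, $|\tau|$ takes every value between zero and $\half|\vth||\vec P|$. The limit $a=1$ is reached at $E|\tau|\sim m_\gamma^2/\alpha\vec P^2$, far inside the range where Eq. (\ref{eq:singular}) is linear. For any size and direction of $\vth$, unitarity thus demands
\beq
\label{eq:procabound}
|\vth|\lesssim\frac{m_\gamma^2}{\alpha\,E\,|\vec P|^3\,r(s)} .
\eeq
As $m_\gamma\to0$ we recover Eq. (\ref{eq:result}).

The electroweak interactions are observed to be weakly coupled up to TeV energies. We accordingly require tree-level unitarity for all collisions with $E\leq1$\,TeV. We choose $E=1$\,TeV and $\sqrt s=500$\,GeV, so that $|\vec P|=866$\,GeV. With $M_W=80.4$\,GeV we have $\beta^3=0.849$ and $r=1.98$. For $\alpha=1/137$, the denominator in Eq. (\ref{eq:procabound}) is $9.4\times10^9$\,GeV$^4$.

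The solar wind gives $m_\gamma<10^{-18}$\,eV \cite{Ryutov}, which is the limit adopted by the Particle Data Group \cite{PDG}. It follows that $|\vth|\lesssim1.1\times10^{-64}$\,GeV$^{-2}$. The length scale of noncommutativity obeys
\beq
\sqrt{|\vth|}\lesssim2\times10^{-48}\,\textrm{m},
\eeq
and the energy scale obeys
\beq
\label{eq:energybound}
\Lambda_\theta\gtrsim10^{32}\,\textrm{GeV}.
\eeq
If unitarity is required only up to the energy reached at LEP, the choice $E=210$\,GeV and $\sqrt s=180$\,GeV has $r=0.284$ and still gives $\Lambda_\theta\gtrsim7\times10^{29}$\,GeV.

\section{Conclusions}\label{conclusions}
We have determined the allowed time-space noncommutativity in the gauge theory with twisted matter and commutative gauge fields. The kaon and muon signals proposed for this model vanish when CP is conserved. A much stronger constraint follows from the time shift between the matter vertices and the cubic gauge vertex. The Ward identity, gauge independence and cluster decomposition each require $\vth=0$, which replaces the earlier bound $\Lambda_\theta\gtrsim10^{16}$\,GeV. This is a condition for the consistency of the model and needs no experimental input. Since $S_{(\theta)}$ depends on $\theta^{\mu\nu}$ only through $\vth$, its Lorentz and CPT violation disappear as well.

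If one gives up cluster decomposition and treats the photon as a Proca field, the lepton sector is subject to the finite bound $\Lambda_\theta\gtrsim10^{32}$\,GeV. This is sixteen orders of magnitude above the kaon value and ten above the VIP-2 value. Unlike Eq. (\ref{eq:result}), it relies on the limit on the photon mass and on the validity of perturbation theory up to 1\,TeV.

Both results concern the model defined by Eq. (\ref{eq:model}). They do not exclude a GM plane on which all fields are twisted alike, since the $S$-operator is then the commutative one. Nor do they apply to theories with ordinary statistics.

\end{document}
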